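\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\e}{\epsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title[Fixed point ratios and regularity]{On fixed point ratios and regularity for arbitrary subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite almost simple classical group whose natural module has large dimension. We show that if $H$ is any core-free subgroup of $G$, maximal or not, and $x \in G$ has prime order, then the proportion of cosets of $H$ fixed by $x$ is at most $|G:H|^{-(1/2-o(1))\log|x^G|/\log|G|}$. The constant $1/2$ is best possible. We also extend Burness's bound $|x^G|^{-1/2+o(1)}$ from non-subspace maximal subgroups to all subgroups that do not induce a large classical group on a section of the natural module. It follows that core-free subgroups $H_1,\ldots,H_t$ have conjugates with trivial intersection whenever $\prod_i|G:H_i| \geqs |G|^{2+o(1)}$, where the exponent $2$ is again optimal, and that any three soluble subgroups have conjugates with trivial intersection.
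\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $H_1,\ldots,H_t$ be core-free subgroups of a finite group $G$, not necessarily distinct. The following notion is due to Anagnostopoulou-Merkouri and Burness \cite{AB}.

\begin{deff}
The tuple $\tau=(H_1,\ldots,H_t)$ is \emph{regular} if $H_1^{g_1}\cap\cdots\cap H_t^{g_t}=1$ for some $g_i\in G$.
\end{deff}

The least length of a regular tuple $(H,\ldots,H)$ is the \emph{base size} $b(G,H)$. A regular tuple gives a regular orbit on $G/H_1\times\cdots\times G/H_t$, so it must satisfy
\begin{equation}\label{e:triv}
\prod_{i=1}^t|G:H_i|\geqs |G|.
\end{equation}

Three conjectures on base sizes assert that, for suitable subgroups, \eqref{e:triv} is not far from being sufficient. Cameron's conjecture concerns non-standard maximal subgroups of almost simple groups. For classical groups the base size is then at most $5$ \cite{B07}, and at most $3$ in large dimension \cite[Theorem 1.11]{LS05}. Pyber's conjecture concerns all primitive groups. It was proved in \cite{DHM}, and Halasi, Liebeck and Mar\'oti \cite{HLM} showed that $b(G,H)\leqs 2\log|G|/\log|G:H|+16$ when $G$ is classical and $H$ is maximal. Vdovin's conjecture predicts that $b(G,H)\leqs 5$ when $H$ is soluble and $G$ has trivial soluble radical; see \cite{B21} for maximal subgroups and \cite{Bay} for linear groups. All three conjectures are extended to tuples in \cite[Conjecture 1]{AB}. The extension of Cameron's conjecture is proved in \cite{A}, and Burness and Wang \cite{BW} have found all the non-regular tuples of maximal subgroups in Aschbacher's collection $\mathcal{S}$.

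The main tool in this area is the \emph{fixed point ratio}
\[
\fpr(x,G/H)=\frac{|x^G\cap H|}{|x^G|}.
\]
For classical groups, Liebeck and Shalev \cite{LS99} proved that $\fpr(x,G/H)<|x^G|^{-c}$ for an absolute constant $c>0$ when $H$ is a non-subspace maximal subgroup and $x$ has prime order. Burness \cite{FPR} showed that $c$ can be taken close to $1/2$, and subspace actions are treated in \cite{FM}. These are all results about maximal subgroups. Any subgroup inherits a bound from a maximal overgroup, but this can lose nearly everything. For instance, a Borel subgroup of ${\rm PGL}_n(q)$ lies in the stabiliser of a $1$-space, and a transvection fixes about one in $q$ of the $1$-spaces.

In this paper we prove asymptotically optimal bounds for \emph{all} subgroups. Let $G$ be an almost simple classical group over $\mathbb{F}_q$ with socle $G_0$ and natural module $V$ of dimension $n$. For $H\leqs G$, let $H^*$ be the preimage in ${\rm GL}(V)$ of $H\cap{\rm PGL}(V)$. We call a composition factor $W$ of the $H^*$-module $V$ \emph{natural} if the group induced on $W$ contains ${\rm SL}(W)$, or contains a quasisimple group ${\rm SU}(W)$, ${\rm Sp}(W)$ or $\Omega(W)$ of the same type as $G_0$. Here symplectic and orthogonal groups count as one type if $q$ is even. Let $d(H)$ be the largest dimension of a natural factor, or $0$ if there is none. For example, $d(H)\leqs 2$ if $H$ is soluble.

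\begin{theorem}\label{t:fpr}
For each $\e>0$ there is an integer $n_0$ with the following property. Let $G$ be a finite almost simple classical group of dimension $n\geqs n_0$, let $H$ be any core-free subgroup of $G$ and let $x\in G$ have prime order. Then
\begin{itemize}
\item[{\rm (i)}] $\fpr(x,G/H)\leqs |G:H|^{-\left(\frac12-\e\right)\log|x^G|/\log|G|}$; and
\item[{\rm (ii)}] $\fpr(x,G/H)\leqs |x^G|^{-\frac12\left(1-d(H)/n\right)+\e}$.
\end{itemize}
\end{theorem}

\begin{remk}\label{r:fpr}
We make three comments on this statement.
\begin{itemize}
\item[(a)] The constant $1/2$ in (i) is optimal for every type of classical group, as one sees from a long root element acting on (singular) $1$-spaces. In linear groups, both bounds are attained by subgroups of every size. Indeed, the pointwise stabiliser in ${\rm SL}_n(q)$ of a subspace of codimension $d\geqs 2$ has order about $q^{nd}$, satisfies $d(H)=d$, and contains about $q^{n+d}$ of the roughly $q^{2n}$ transvections.
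\item[(b)] Apart from $\e$, part (i) says that $|x^G\cap H|$ is at most the geometric mean of $|x^G|$ and $|H|^{\log|x^G|/\log|G|}$. The second quantity is the bound of Larsen and Pink \cite{LP}, which applies to sufficiently general subgroups in bounded dimension.
\item[(c)] Larsen and Tiep \cite{LT} have proved a bound of the same shape as (i) for irreducible characters, with an unspecified constant in place of $1/2$. Part (i) identifies the optimal constant for permutation characters at elements of prime order.
\end{itemize}
\end{remk}

Theorem \ref{t:fpr} shows that the necessary condition \eqref{e:triv} becomes sufficient, for arbitrary subgroups, once its right-hand side is slightly more than squared.

\begin{theorem}\label{t:reg}
For each $\e>0$ there is an integer $n_0$ with the following property. If $G$ is a finite almost simple classical group of dimension $n\geqs n_0$, then every tuple $(H_1,\ldots,H_t)$ of core-free subgroups with
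\[
\prod_{i=1}^t|G:H_i|\geqs|G|^{2+\e}
\]
is regular. In particular, $b(G,H)\leqs\lceil(2+\e)\log|G|/\log|G:H|\rceil$ for every core-free subgroup $H$.
\end{theorem}

\begin{corol}\label{c:three}
Let $\e>0$. If $n$ is sufficiently large, then every triple of subgroups of $G$ with $d(H_i)\leqs(\frac13-\e)n$ for each $i$ is regular. In particular, in all sufficiently large dimensions, any three soluble subgroups of $G$ have conjugates with trivial intersection.
\end{corol}

\begin{remk}\label{r:reg}
These results are sharp in the following sense.
\begin{itemize}
\item[(a)] The exponent $2$ cannot be lowered for any type of classical group. In ${\rm PSL}_n(q)$, any $n-2$ one-dimensional subspaces and $n-2$ hyperplanes are fixed by a common transvection. In the other types, any $n-3$ singular $1$-spaces are fixed by a nontrivial unipotent element. In each case the product of the indices is $|G|^{2-O(1/n)}$.
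\item[(b)] Corollary \ref{c:three} fails for pairs, because any two Borel subgroups share a maximal torus, which is nontrivial if $q\geqs3$.
\item[(c)] Thus, for classical groups of large dimension, we obtain parts (i) and (iii) of \cite[Conjecture 1]{AB} with the best possible constants. We do not compute $n_0$, and we prove nothing about groups of bounded dimension.
\end{itemize}
\end{remk}

The proof of Theorem \ref{t:fpr} has three steps. First we cut $V$ into $H$-invariant pieces and count elements of $x^G\cap H$ piece by piece. This gives the exponent $1/2$, with an error coming from the natural factors. Next we show that each of these factors either forces $H$ to be large or has a large complement in some section of $V$, which improves the count. Different factors call for different ways of cutting $V$, and (i) emerges from a weighted average of the resulting inequalities. Finally, we reach subgroups of very small index by passing to the action on tuples of cosets. The argument uses the Classification through Theorem \ref{t:irr}.

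\medskip

\noindent\textbf{Notation.} We follow \cite{KL} for classical groups. Put $F=\mathbb{F}_{q^2}$ if $G_0$ is unitary, and $F=\mathbb{F}_q$ otherwise, and let $p$ be the characteristic. From now on, $\log$ denotes the logarithm to the base $|F|$. We always assume that $n$ is large, and all estimates are uniform in $q$, $H$ and $x$.

\medskip

\noindent\textbf{Organisation.} Section \ref{s:prel} collects the background results. We prove Theorem \ref{t:fpr} in Section \ref{s:fpr}, and we deduce Theorem \ref{t:reg} and Corollary \ref{c:three} in Section \ref{s:reg}.

\section{Preliminaries}\label{s:prel}

\subsection{Classical groups and conjugacy classes}

By a \emph{space} we mean a finite-dimensional $F$-space $W$ which is either \emph{linear}, meaning that it carries no form, or \emph{formed}, meaning that it carries a nondegenerate alternating, hermitian or (for $q$ odd) symmetric form. If $G_0$ is orthogonal and $q$ is even, then we regard $V$ as a formed space by means of the polar form. Put $\kappa(W)=1$ if $W$ is linear and $\kappa(W)=1/2$ if $W$ is formed. Let $\Gamma(W)$ be the group of semilinear bijections of $W$ that preserve the form, if any, up to a scalar and a field automorphism. Then
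\[
\log|G|=\kappa(V)n^2+O(n),\qquad \log|G:G_0|=O(1).
\]
We have $G\leqs{\rm P}\Gamma(V)$ unless $G_0$ is linear, in which case we call the elements of $G\setminus{\rm P}\Gamma(V)$ \emph{dualities}.

Let $m=\dim W$ and $g\in\Gamma(W)$. If $g$ is linear, let $\nu(g,W)$ be the codimension of its largest eigenspace over the algebraic closure $\bar F$. Otherwise put $\nu(g,W)=m$. Now suppose that $g^r$ is a scalar for some prime $r$, and define
\[
\delta(g,W)=\begin{cases}m^2-\dim C_{{\rm End}(W)}(g)&\text{if $g$ is linear,}\\ (1-1/r)m^2&\text{otherwise,}\end{cases}
\]
\[
w(g,W)=\kappa(W)\,\delta(g,W),\qquad \ell(g,W)=w(g,W)/m,
\]
with $\ell(g,0)=0$. These numbers depend only on the image of $g$ modulo scalars. For a duality we put $\nu=m$, and $\delta=w=m^2/2$ if it is an involution.

If $g$ is linear, let $a_{\lambda,i}$ be the number of its Jordan blocks with eigenvalue $\lambda\in\bar F$ and size at least $i$. Then $\sum a_{\lambda,i}=m$ and $\dim C_{{\rm End}(W)}(g)=\sum a_{\lambda,i}^2$. It follows that in all cases
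\begin{equation}\label{e:delta}
\tfrac12 m\,\nu(g,W)\leqs\delta(g,W)\leqs 2m\,\nu(g,W).
\end{equation}

\begin{lem}\label{l:class}
Let $W$ be a space of dimension $m\geqs1$, and let $X$ be either $\Gamma(W)$ or an almost simple classical group with natural module $W$.
\begin{itemize}
\item[{\rm (i)}] $X$ has at most $|F|^{O(m)}$ conjugacy classes. For $s\geqs1$, at most $|F|^{O(s^2)}$ of them consist of elements with $\nu(g,W)\leqs s$.
\item[{\rm (ii)}] If $g\in X$ has order $1$ or a prime modulo scalars, then
\[
\log|g^X|=w(g,W)+O(\nu(g,W)+1).
\]
\end{itemize}
\end{lem}

\begin{proof}
The first bound in (i) follows from \cite{FG}, and it implies the second if $s\geqs m/4$. If $s<m/4$, then a scalar multiple of $g$ is the identity on a direct summand of codimension at most $2s$ with an invariant complement, the sum being orthogonal in the formed case. This gives the second bound.

Part (ii) is read off from the centralisers of elements of prime order, which are listed in \cite[Chapter 3]{BG}. The dimension of the class in the ambient algebraic group is $w+O(\nu)$. The reductive part of the centraliser has at most $\nu+1$ classical factors, and each of them affects the logarithm of the class size by a further $O(1)$.
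\end{proof}

The next inequality is closely related to \cite[Theorem 1.10]{BLST}.

\begin{lem}\label{l:ell}
Let $g\in\Gamma(W)$, where $g^r$ is a scalar for some prime $r$, and let $U$ be a proper nonzero $g$-invariant subspace. Then
\[
\frac{\delta(g,U)}{\dim U}+\frac{\delta(g,W/U)}{\dim W/U}\leqs\frac{\delta(g,W)}{\dim W}.
\]
\end{lem}

\begin{proof}
Equality holds if $g$ is not linear. If $g$ is linear, then its action on $U\oplus W/U$ lies in the closure of its conjugacy class, so it has a centraliser of at least the same dimension. We may therefore assume that $W=U\oplus U'$ with $U'$ invariant. Let $m,m'$ be the dimensions of $U,U'$, and let $a_{\lambda,i},a'_{\lambda,i}$ be the numbers defined above for $U$ and $U'$. The result follows on summing the inequalities $(a+a')^2/(m+m')\leqs a^2/m+a'^2/m'$ over $\lambda$ and $i$.
\end{proof}

\subsection{Irreducible subgroups}

\begin{thm}\label{t:irr}
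Let $X$ be an almost simple classical group of large dimension $m$, and let $M$ be a core-free maximal subgroup of $X$. Assume that $M$ is not in Aschbacher's collection $\mathcal{C}_1$, and is not an orthogonal subgroup of a symplectic group of even characteristic. Then
\begin{itemize}
\item[{\rm (i)}] $|y^X\cap M|\leqs|y^X|^{1/2+O(1/m)}$ for all $y\in X$ of prime order; and
\item[{\rm (ii)}] $|M|\leqs|X|^{1/2+O(1/m)}$.
\end{itemize}
\end{thm}

Part (i) is the main result of \cite{FPR}. Part (ii) follows from Aschbacher's theorem, the orders of the geometric subgroups in \cite[Chapter 4]{KL}, and Liebeck's bound \cite{Lie} for the subgroups in $\mathcal{S}$.

\subsection{Character-theoretic methods}

Let $W$ be a space of dimension $m\geqs2$, and let $U$ be a proper nonzero subspace, totally isotropic if $W$ is formed. Let $P$ be the stabiliser of $U$ in $X=\Gamma(W)$. Let $Q$ be the normal subgroup of $P$ acting trivially on $U$ and $W/U$ in the linear case, and on $U$, $U^\perp/U$ and $W/U^\perp$ in the formed case. Put $L=P/Q$. The following is a counting version of a well-known dimension inequality (see \cite[Proposition 1.2]{Lus}).

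\begin{lem}\label{l:par}
If $C$ is a conjugacy class of $X$ and $y\in L$, then the coset $y$ contains at most $(|C|/|y^L|)^{1/2}\,|F|^{O(m\ln m)}$ elements of $C$.
\end{lem}

\begin{proof}
For a class function $\psi$ on $L$, let $R\psi$ be obtained by inflating to $P$ and inducing to $X$. We first show that the operator norm of $R$ is at most $|F|^{O(m\ln m)}$.

Let $X_0\trianglelefteq X$ be the relevant finite reductive group ${\rm GL}$, ${\rm GU}$, ${\rm Sp}$ or ${\rm SO}$. Its Weyl group has order $k\leqs 2^mm!$, and $\log|X:X_0|=O(1)$. We use standard Harish-Chandra theory \cite[Chapter 9]{Car}. Each irreducible character of $X_0$, or of a Levi subgroup, is a constituent of a character induced from a cuspidal one, and the latter has norm at most $k$. So the Harish-Chandra induction of an irreducible character has at most $k$ constituents, counted with multiplicity. By the Mackey formula, the Harish-Chandra restriction of an irreducible character has at most $k^2$ constituents. On restricting from $X$ to $X_0$, we deduce that all row and column sums of the non-negative matrix $(\langle R\psi,\chi\rangle)$, with $\psi\in{\rm Irr}(L)$ and $\chi\in{\rm Irr}(X)$, are at most $k^2|X:X_0|^2$. This is then also a bound on the operator norm.

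Now let $\psi$ be the indicator function of $y^L$, and let $c$ be the number to be estimated. The value of $R\psi$ on $C$ is $c\,|y^L||X|/(|C||P|)$. Hence
\[
\frac{c^2|y^L|^2|X|}{|C||P|^2}\leqs\|R\psi\|^2\leqs|F|^{O(m\ln m)}\frac{|y^L|}{|L|}.
\]
The result follows since $|P|^2/|L|=|P||Q|\leqs|X|$.
\end{proof}

We also need two results on the characters of $G_0$. The first is due to Guralnick, Larsen and Tiep \cite{GLT1,GLT2}, and the second to Liebeck and Shalev \cite[Theorem 1.2]{LS05}.

\begin{thm}\label{t:char}
For each $\e>0$ there exists $\beta>0$ such that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[{\rm (i)}] If $g\in G_0$ and $|C_{G_0}(g)|\leqs|G_0|^\beta$, then $|\chi(g)|\leqs\chi(1)^\e$ for all $\chi\in{\rm Irr}(G_0)$.
\item[{\rm (ii)}] $\sum_{\chi\in{\rm Irr}(G_0)}\chi(1)^{-\e}\leqs2$.
\end{itemize}
\end{thm}

\subsection{Probabilistic methods}

Let $x_1,\ldots,x_k$ represent the conjugacy classes of elements of prime order in $G$. By \cite[Lemma 2.1]{AB}, which extends the method of \cite{LS99}, the probability that random conjugates of $H_1,\ldots,H_t$ have nontrivial intersection is at most
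\[
\widehat Q(G,\tau)=\sum_{i=1}^k|x_i^G|\prod_{j=1}^t\fpr(x_i,G/H_j).
\]

\begin{lem}\label{l:zeta}
For each $s>0$, the sum $\sum_i|x_i^G|^{-s}$ tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
By \eqref{e:delta} and Lemma \ref{l:class}, each class with $\nu(x_i,V)=\nu$ has size at least $|F|^{n\nu/5}$. There are at most $|F|^{O(\nu\sqrt n)}$ such classes, since $\min\{n,\nu^2\}\leqs\nu\sqrt n$. Now sum over $\nu\geqs1$.
\end{proof}

\section{Proof of Theorem \ref{t:fpr}}\label{s:fpr}

For $H\leqs G$, put
\[
\theta(H)=\min\left\{\frac{\log|H|}{\log|G|},\,\frac{d(H)}{n}\right\}.
\]
Most of this section is devoted to the following result, which contains Theorem \ref{t:fpr}(ii).

\begin{prop}\label{p:main}
Let $\e>0$. If $n$ is sufficiently large, then
\[
|x^G\cap H|\leqs|x^G|^{\frac12(1+\theta(H))+\e}
\]
for every subgroup $H$ of $G$ and every $x\in G$ of prime order.
\end{prop}

We may assume that $x\in H$. Fix $0<\eta<1/4$. Implied constants may now depend on $\eta$. Put $\nu=\nu(x,V)$, and write $o(n\nu)$ for a quantity whose ratio to $n\nu$ tends to $0$ as $n\to\infty$. Note that $\nu^2=o(n\nu)$ if $\nu\leqs\sqrt n$, and $n\ln n=o(n\nu)$ if $\nu>\sqrt n$. By \eqref{e:delta} and Lemma \ref{l:class},
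\begin{equation}\label{e:size}
\log|x^G|=w(x,V)+o(n\nu),\qquad n\nu/4\leqs w(x,V)\leqs2n\nu.
\end{equation}

Until Section \ref{ss:dual}, we assume that $x$ is not a duality. Replacing $H$ by $H\cap{\rm P}\Gamma(V)$, we may assume that $H=\tilde H/F^\times$ for some $\tilde H\leqs\Gamma(V)$. Let $\X\subseteq\tilde H$ consist of one lift of each element of $x^G\cap H$. If $\nu\leqs\sqrt n$, then the eigenvalue with the largest eigenspace lies in $F$, and we choose each lift $g$ so that $g-1$ has rank $\nu$. If $V$ is formed, such a $g$ is an isometry, since its fixed space is too large to be totally isotropic.

\subsection{Dissections}

Suppose that $\tilde H$ acts on a space $W$ through $\Gamma(W)$. A \emph{splitting} of $W$ is a pair of spaces $(W',W'')$ of one of the following kinds:
\begin{itemize}
\item[(a)] $W$ is linear, $W'$ is an invariant subspace and $W''=W/W'$;
\item[(b)] $W$ is formed, $W'$ is an invariant totally isotropic subspace, regarded as a linear space, and $W''=W'^\perp/W'$;
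\item[(c)] $W=W'\oplus W''$ with both summands invariant. If $W$ is formed, then the sum is orthogonal and both summands are formed.
\end{itemize}
In case (b), $W/W'^\perp$ is dual to $W'$, up to a twist by scalars and a field automorphism, so both give the same value of $\delta$. Thus Lemma \ref{l:ell} shows that in all three cases
\begin{equation}\label{e:add}
\ell(g,W')+\ell(g,W'')\leqs\ell(g,W)\qquad(g\in\X).
\end{equation}
In case (c) it follows that
\begin{equation}\label{e:gain}
w(g,W)-w(g,W')-w(g,W'')\geqs\ell(g,W')\dim W''.
\end{equation}

A \emph{dissection} is a binary tree of spaces, with root $V$, obtained by repeated splitting. We call a leaf \emph{large} if it is irreducible of dimension greater than $\eta n$. We call it \emph{small} if it has dimension at most $2\eta n$ and all its composition factors have dimension at most $\eta n$. A dissection is \emph{admissible} if it has $O(1)$ nodes and each leaf is large or small.

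Any dissection with $O(1)$ nodes extends to an admissible one. For a linear leaf, we take a composition series and group consecutive factors of dimension at most $\eta n$ together. For a formed leaf, we first split off a maximal invariant totally isotropic subspace. The remaining formed space is an orthogonal sum of irreducible spaces, and we group these in the same way.

If $W$ is a node and $g\in\X$, then $\nu(g,W)\leqs\nu$. So by Lemma \ref{l:class},
\begin{equation}\label{e:leaf}
\begin{gathered}
\text{the elements $g\in\X$ with $w(g,W)=w_0$ induce}\\
\text{at most $|F|^{w_0+o(n\nu)}$ different maps on $W$.}
\end{gathered}
\end{equation}

\begin{lem}\label{l:step}
Let $(W',W'')$ be a splitting of a node $W$, and let $g\in\X$. Consider the elements of $\X$ that agree with $g$ on $W'$ and on $W''$, and have the same value of $w$ on $W$. They induce at most $|F|^{a+o(n\nu)}$ different maps on $W$, where
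\[
a=\tfrac12\bigl(w(g,W)-w(g,W')-w(g,W'')\bigr).
\]
\end{lem}

\begin{proof}
In case (c) there is only one map, and $a\geqs0$ by \eqref{e:gain}. So assume that (a) or (b) holds, with $0\neq W'\neq W$.

First suppose that $\nu>\sqrt n$, and adopt the notation of Lemma \ref{l:par} with $U=W'$. The maps on $W'$ and $W''$ leave at most $|F|$ choices for the image $y\in L$. By Lemma \ref{l:class}, we have $\log|y^L|=w(g,W')+w(g,W'')+O(n)$. Also, the maps in question lie in at most $|F|^{O(n)}$ classes $C$, each with $\log|C|=w(g,W)+O(n)$. The result now follows from Lemma \ref{l:par}.

Now suppose that $\nu\leqs\sqrt n$. Let $m,m',m''$ be the dimensions of $W,W',W''$. Let $h$ be one of the maps being counted, and let $s,s',s''\leqs\nu$ be the ranks of $h-1$ on these three spaces. Then $\delta(h,W)=2ms+O(\nu^2)$, and similarly for $W'$ and $W''$. There are at most $\nu+1$ values of $s$, so we may fix $s$.

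In case (a), write $h-1$ in block triangular form, with given diagonal blocks $u',u''$ and off-diagonal block $z\colon W''\to W'$. The induced map $\ker u''\to\operatorname{coker}u'$ has rank $s-s'-s''$. So the number of choices for $z$ is at most $|F|^b$, where
\[
b=s'm''+s''m'+(s-s'-s'')m=ms-m's'-m''s''=a+O(\nu^2).
\]

In case (b), put $A=(h-1)W$. Since $h$ is an isometry, its fixed space is $A^\perp$. Hence $A$ determines $h$ up to $|F|^{\nu^2}$ choices, and it suffices to count the subspaces $A$. Let $t'$, $t''$ and $s'$ be the dimensions of the pieces of $A$ in $W'$, $W''$ and $W/W'^\perp$, so that $s=t'+t''+s'$. The first two pieces contain the given subspaces $(h-1)W'$ and $(h-1)W''$, and the third is $(h-1)(W/W'^\perp)$, which is also given. Choosing a basis of $A$ adapted to this filtration, we find at most $|F|^b$ possibilities for $A$, where
\begin{align*}
b&=(t'-s')m'+\bigl((t''-s'')m''+t''m'\bigr)+s'(m'+m'')\\
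&=m'(s-s')+m''(t''-s''+s').
\end{align*}
The rank of $h-1$ on $W'^\perp$ is $\dim(A+W')/W'=t''+s'$. It is also at most $t'+s''$, because the image maps onto $(h-1)W''$ with kernel contained in $A\cap W'$. So $t''-s''+s'\leqs t'$, and hence $2(t''-s''+s')\leqs s-s''$. Since $m=2m'+m''$, this gives
\[
b\leqs\tfrac12(ms-2m's'-m''s'')=a+O(\nu^2).
\]
There are at most $(\nu+1)^2$ choices for $(t',t'')$, so the result follows.
\end{proof}

\subsection{Critical leaves}

Fix an admissible dissection $\D_0$, with large leaves $W_1,\ldots,W_k$ of dimensions $d_1,\ldots,d_k$. The composition factors of $V$ of dimension greater than $\eta n$ are the $W_j$, together with the duals of the linear $W_j$ if $V$ is formed. For any composition factor $Y$, let $K_Y$ be the normal subgroup of $\tilde H$ that acts on $Y$ by scalars. Put
\[
K_j=K_{W_j},\qquad K=K_1\cap\cdots\cap K_k,\qquad \bar H_j=\tilde H/K_j\leqs{\rm P}\Gamma(W_j).
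\]

We say that $W_j$ is \emph{full} if $\bar H_j$ is almost simple and its socle is the simple classical group of the space $W_j$. When $W_j$ is symplectic and $q$ is even, we also allow the socle to be $\Omega^\pm(W_j)$. A full leaf is a natural factor in the sense of Section \ref{s:intro}, so it has $d_j\leqs d(H)$. We say that $W_i$ is \emph{critical} if it is full, $d_i>2\eta n$, and $K_j\not\leqs K_i$ for all $j\neq i$.

\begin{lem}\label{l:crit}
Let $W_i$ be critical. Then there is an admissible dissection $\D_i$ containing a splitting $(V',V'')$ of kind {\rm (c)} such that, with $\gamma_i=\dim V''$,
\begin{itemize}
\item[{\rm (i)}] $\ell(g,V')\geqs\ell(g,W_i)$ for all $g\in\X$; and
\item[{\rm (ii)}] $d_i(1-\gamma_i/n)\leqs\theta(H)n+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $W=W_i$ and $d=d_i$, and let $S$ be the socle of $\bar H_i$. From the list of composition factors of $V$ remove $W$, and also its dual if $V$ is formed and $W$ is linear. We claim that $K_Y\not\leqs K_i$ for each remaining factor $Y$. This is part of the definition if $\dim Y>\eta n$. Otherwise it holds because
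\[
\log|\tilde H:K_Y|\leqs\eta^2n^2+O(1)<\tfrac12d^2-O(n)\leqs\log|S|.
\]
So the image of each $K_Y$ in $\bar H_i$ contains $S$. Taking commutators, we see that the same is true of their intersection. Let $N$ be the last term in the derived series of this intersection (or of $\tilde H$, if no factor remains). Then $N$ is a perfect normal subgroup of $\tilde H$. It consists of linear maps preserving the form, acts trivially on each $Y$, and induces on $W$ the quasisimple classical group covering $S$.

Put $A=[V,N]$ and $B=C_V(N)$. These are $\tilde H$-invariant, and $B=A^\perp$ if $V$ is formed. Set
\[
V'=A/(A\cap B),\qquad V''=B/(A\cap B).
\]
The space $V'\oplus V''=(A+B)/(A\cap B)$ is reached from $V$ by two splittings of kind (a), or by one of kind (b). Split it as $(V',V'')$, and extend to an admissible dissection $\D_i$. The composition factors that we removed are the nontrivial ones for $N$, so they occur in $V'$. Thus (i) follows from Lemma \ref{l:ell}.

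For (ii), we use a standard cohomological count of trivial composition factors. For an $FN$-module $Y$, put $h(Y)=\dim H^1(N,Y)-\dim H^0(N,Y)$. The long exact sequence shows that $h$ is subadditive on short exact sequences, and $h(F)=-1$ since $N$ is perfect. So if $H^0(N,Y)=0$, then the number of trivial composition factors of $Y$ is at most the sum of $h$ over its nontrivial composition factors. Since $N$ is perfect, this applies to the dual module $A^*$ and to $V/B$.

Let $R$ be the kernel of $N$ on $W$. We have $\dim H^1(N/R,W)\leqs1$ by \cite{JP}, so the inflation-restriction sequence gives $\dim_F{\rm Hom}_N(R,W)\geqs h(W)-1$. Now $W$ is an irreducible $\mathbb{F}_pN$-module with endomorphism ring $F$. Hence $R$ maps onto a direct sum of $h(W)-1$ copies of $W$ whenever this number is positive, and the same holds for $W^*$. If $W$ is a linear leaf, then $W$ and $W^*$ are not isomorphic as $\mathbb{F}_pN$-modules. Therefore
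\[
\log|N|\geqs\begin{cases}d^2+d\,(h(W)+h(W^*))-O(n)&\text{if $W$ is linear,}\\ \tfrac12d^2+d\,h(W)-O(n)&\text{if $W$ is formed.}\end{cases}
\]

Let $z$ be the number of trivial composition factors of $A$, and put $z'=\dim V/(A+B)$, so that $n-\gamma_i=\dim A+z'$. If $V$ is formed, then $z'=\dim(A\cap B)\leqs z$. Galois conjugate modules have the same value of $h$, so we obtain the following bounds.
\begin{itemize}
\item If $V$ is linear, then $z\leqs h(W^*)$, $z'\leqs h(W)$ and $n-\gamma_i=d+z+z'$.
\item If $V$ and $W$ are formed, then $z\leqs h(W)$ and $n-\gamma_i\leqs d+2z$.
\item If $V$ is formed and $W$ is linear, then $z\leqs h(W)+h(W^*)$ and $n-\gamma_i\leqs2d+2z$.
\end{itemize}
In each case $\log|H|\geqs\kappa(V)\,d(n-\gamma_i)-O(n)$. Thus $d(1-\gamma_i/n)\leqs n\log|H|/\log|G|+O(1)$. Since $d\leqs d(H)$, part (ii) follows.
\end{proof}

\subsection{The count}

Let $I$ be the set of indices $i$ for which $W_i$ is critical. Partition $\X$ according to the values of $w(g,W)$ at all nodes $W$ of $\D_0$ and of the $\D_i$ with $i\in I$. There are $n^{O(1)}$ parts, so at the cost of an error $o(n\nu)$ in $\log|\X|$ we may replace $\X$ by the largest part. We can then drop $g$ from the notation $w(g,W)$ and $\ell(g,W)$.

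By \eqref{e:add}, the sum of $\ell(W)$ over the leaves of any of these dissections is at most $\ell(V)=w(V)/n$. In particular,
\begin{equation}\label{e:small}
\text{the leaves of dimension at most $2\eta n$ satisfy }\ \sum w(W)\leqs2\eta\,w(V).
\end{equation}

\begin{lem}\label{l:fibre}
Each coset of $K$ contains at most $|F|^{a+o(n\nu)}$ elements of $\X$, where
\[
a=\frac12w(V)-\frac12\sum_{j=1}^kw(W_j)-\frac12\sum_{i\in I}\frac{\gamma_i}{n}\,w(W_i)+\eta\,w(V).
\]
\end{lem}

\begin{proof}
Let $\D$ be $\D_0$ or one of the $\D_i$. By the Jordan--H\"older theorem, $K$ acts by scalars on each large leaf of $\D$. Moreover, the sum of $w$ over the large leaves of $\D$ is $\kappa(V)$ times the sum of $\delta$ over the composition factors of $V$ of dimension greater than $\eta n$. So this sum equals $\sum_jw(W_j)$, whichever dissection we take.

The elements of $\X$ in a given coset of $K$ induce at most $|F|$ maps on each large leaf. By \eqref{e:leaf}, they induce at most $|F|^{w(W)+o(n\nu)}$ maps on a small leaf $W$. We now work up the tree, applying Lemma \ref{l:step} at each splitting. The exponents telescope, and \eqref{e:small} shows that the coset contains at most $|F|^{a_0+o(n\nu)}$ elements of $\X$, where
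\[
a_0=\frac12w(V)-\frac12\sum_{j=1}^kw(W_j)+\eta\,w(V).
\]

If $\D=\D_i$, then there is only one choice at the splitting $(V',V'')$. By \eqref{e:gain} and Lemma \ref{l:crit}(i), we can therefore replace $a_0$ by
\[
a_i=a_0-\tfrac12\,\ell(W_i)\gamma_i.
\]
Now $\sum_{i\in I}d_i\leqs n$. So we may average these bounds, giving weight $d_i/n$ to $a_i$ and the remaining weight to $a_0$. The average is $a$.
\end{proof}

\begin{lem}\label{l:base}
The set $\X$ meets at most $|F|^{b+o(n\nu)}$ cosets of $K$, where
\[
b=\frac12\sum_{j=1}^kw(W_j)+\frac12\sum_{i\in I}w(W_i)+\eta\,w(V).
\]
\end{lem}

\begin{proof}
Let $|F|^{b_j}$ be the size of the image of $\X$ in $\bar H_j$. By \eqref{e:leaf}, we always have $b_j\leqs w(W_j)+o(n\nu)$.

Suppose that $W_j$ is not full. Let $S$ be the simple classical group of $W_j$, unless $q$ is even, $W_j$ is symplectic and $\bar H_j$ normalises a subgroup $\Omega^\pm(W_j)$, in which case let $S$ be that subgroup. Then $\bar H_j$ is irreducible and does not contain $S$, so it lies in a maximal subgroup of $\bar H_jS$ to which Theorem \ref{t:irr} applies. Combining that theorem with Lemma \ref{l:class}, we get
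\[
b_j\leqs\tfrac12w(W_j)+o(n\nu).
\]

Consider the members of $\{K_1,\ldots,K_k\}$ that are minimal under inclusion. For each of them, choose one index $j$ giving this subgroup, with $w(W_j)$ as small as possible. Let $J$ be the set of chosen indices. Then $K=\bigcap_{j\in J}K_j$, so the logarithm of the number of cosets is at most $\sum_{j\in J}b_j$.

Suppose that $j\in J$, $d_j>2\eta n$, and $W_j$ is full but not critical. Then $K_{j'}=K_j$ for some $j'\neq j$, and so $w(W_j)\leqs\frac12(w(W_j)+w(W_{j'}))$. Here $j'\notin J$, and different indices $j$ give different indices $j'$. Thus $\sum_{j\in J}b_j$ exceeds $\frac12\sum_{j=1}^kw(W_j)+o(n\nu)$ by at most half the sum of $w$ over the critical leaves and the leaves of dimension at most $2\eta n$. Now apply \eqref{e:small}.
\end{proof}

Adding the exponents in Lemmas \ref{l:fibre} and \ref{l:base}, and then applying Lemma \ref{l:crit}(ii), we obtain
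\begin{align*}
\log|x^G\cap H|&\leqs\left(\tfrac12+2\eta\right)w(V)+\frac12\sum_{i\in I}\ell(W_i)\,d_i\left(1-\frac{\gamma_i}{n}\right)+o(n\nu)\\
&\leqs\left(\tfrac12(1+\theta(H))+2\eta\right)w(V)+o(n\nu).
\end{align*}
In view of \eqref{e:size}, this proves Proposition \ref{p:main} when $x$ is not a duality, on taking $\eta<\e/2$.

\subsection{Dualities}\label{ss:dual}

Now assume that $G_0$ is linear and $x$ is an involutory duality, so $\log|x^G|=n^2/2+O(n)$. Each element of $x^G$ acts on subspaces as the polarity of a nondegenerate form, and is determined by this form. The forms can be chosen to be all symmetric, all alternating or all hermitian. Choose one for each element of $x^G\cap H$, and let $\Phi$ be the resulting set of forms. Since $x^G\cap H$ lies in a single coset of $H\cap{\rm PGL}(V)$, any two forms in $\Phi$ are related by
\begin{equation}\label{e:forms}
\phi'(u,v)=\phi(gu,v)\qquad\text{for some }g\in H^*.
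\end{equation}
The next two lemmas complete the proof of Proposition \ref{p:main}.

\begin{lem}
We have $\log|\Phi|\leqs\frac14(n^2+\log|H|)+O(n)$.
\end{lem}

\begin{proof}
Fix $g\in H^*$ and put $c=\dim C_{{\rm End}(V)}(g)$. If $\phi,\phi'\in\Phi$ satisfy \eqref{e:forms}, then $\phi(gu,v)=\phi(u,gv)$ for all $u,v$. We claim that at most $|F|^{(c+n)/2}$ forms $\phi\in\Phi$ have this property.

In the bilinear case, write $V$ as a direct sum of cyclic $F[g]$-modules $V_a$. Then $\phi$ is determined by its restrictions to $V_a\times V_b$ for $a\leqs b$, and each of these lies in a space of dimension $\dim{\rm Hom}_{F[g]}(V_a,V_b)$. These dimensions sum to $(c+n)/2$. In the hermitian case, if one such $\phi$ exists, then the sesquilinear forms with this property make up an $F$-space of dimension $c$, and $|F|^{c/2}$ of them are hermitian. This proves the claim.

The number of $g\in H^*$ with a given value of $c$ is at most $|H^*|$. It is also at most $|F|^{n^2-c+O(n)}$, by counting conjugacy classes in ${\rm GL}(V)$. So it is at most the geometric mean of these two numbers. Summing over $c$ gives $|\Phi|^2\leqs|H|^{1/2}|F|^{n^2/2+O(n)}$.
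\end{proof}

\begin{lem}
We have $\log|\Phi|\leqs\frac14(n^2+n\,d(H))+O(n^{3/2})$.
\end{lem}

\begin{proof}
If $U$ is $H^*$-invariant, then so is $U^\perp$, and by \eqref{e:forms} this subspace is the same for all forms in $\Phi$. Choose an invariant subspace $U$ maximal subject to $U\leqs U^\perp$. Then $U^\perp/U$ is an orthogonal sum of irreducible modules. Take these, a composition series for $U$, and the perpendicular series for $V/U^\perp$. We obtain composition factors $V_j$ of dimensions $n_j$, and an involution $j\mapsto j^*$ such that every form in $\Phi$ pairs $V_j$ perfectly with $V_{j^*}$.

Write the Gram matrices in blocks with respect to an adapted basis. If $k\neq j^*$, then at least one of the blocks $(j,k)$ and $(j^*,k^*)$ is zero for all forms in $\Phi$. Taking account of the symmetry of the forms, we see that the blocks $(j,k)$ with $k\neq j^*$ can be filled in at most $|F|^b$ ways, where $b=\frac14(n^2-\sum_jn_j^2)+n$.

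It remains to count the blocks $(j,j^*)$. Call $j$ \emph{good} if $n_j>\sqrt n$ and $V_j$ is not natural. If $j\neq j^*$, then this block determines the block $(j^*,j)$, and there are at most $|F|^{n_j^2}$ choices for it. If $j$ is good, then \eqref{e:forms} and Theorem \ref{t:irr}(ii) reduce this to $|F|^{n_j^2/2+O(n_j)}$.

If $j=j^*$, then there are at most $|F|^{n_j^2/2+n_j}$ choices. Each defines an involutory duality of $V_j$, and these dualities lie in one coset of the projective group induced on $V_j$ by $H^*$, which they normalise. If $j$ is good, then this group is irreducible and does not contain ${\rm PSL}(V_j)$. So Theorem \ref{t:irr}(i) and Lemma \ref{l:class} reduce the number of choices to $|F|^{n_j^2/4+O(n_j)}$.

Altogether, $\log|\Phi|\leqs\frac14n^2+\frac14\sum n_j^2+O(n)$, where the sum is over the indices $j$ for which neither $j$ nor $j^*$ is good. Each of these has $n_j\leqs\max\{d(H),\sqrt n\}$, and the result follows.
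\end{proof}

\subsection{Subgroups of small index}

Put $s=\log|x^G|/(2\log|G|)$. Proposition \ref{p:main} shows that for any $\e_1>0$ and large $n$,
\begin{equation}\label{e:addform}
\fpr(x,G/J)\leqs|x^G|^{\e_1}\,|G:J|^{-s}\qquad\text{for all }J\leqs G.
\end{equation}
This says nothing if $|G:J|\leqs|G|^{2\e_1}$. To remove the error term, we need the following lemma.

\begin{lem}\label{l:orbits}
For each $\e>0$ there exists $\alpha>0$ such that the following holds for large $n$. If $H$ and $J$ are subgroups of $G$ of index at most $|G|^\alpha$, and $H$ is core-free, then $J$ has at most $|G:H|^\e$ orbits on $G/H$.
\end{lem}

\begin{proof}
Apply Theorem \ref{t:char} with $\e'=\e/4$ in place of $\e$, and put $\alpha=\beta/6$ and $D=|G:H|$. We may assume that $|G|\leqs|G_0|^2$, and that $G_0$ has at most $|G_0|^{2\alpha}$ conjugacy classes. Then at most $|G_0|^{1-4\alpha}$ elements of $G_0$ have a centraliser of order greater than $|G_0|^\beta$.

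Let $J_0\leqs G_0$ have index at most $|G_0|^{2\alpha}$. The proportion of such elements in $J_0$ is at most $|G_0|^{-2\alpha}\leqs1/D$. So if $\chi\in{\rm Irr}(G_0)$ and $\chi(1)\leqs D$, then Theorem \ref{t:char}(i) gives
\[
\langle\chi,1_{J_0}^{G_0}\rangle=\frac1{|J_0|}\sum_{g\in J_0}\chi(g)\leqs D^{\e'}+1\leqs2D^{\e'}.
\]
By Theorem \ref{t:char}(ii), there are at most $2D^{\e'}$ such characters $\chi$.

We apply this to $J\cap G_0$ and to the stabiliser in $G_0$ of a point of $G/H$. The inner product of the two permutation characters shows that $J\cap G_0$ has at most $8D^{3\e'}$ orbits on each $G_0$-orbit in $G/H$. There are at most $|G:G_0|\leqs|F|^{O(1)}$ of the latter orbits. Finally, $D\geqs|F|^{n/2}$ by the known minimal degrees of permutation representations of $G_0$ (see \cite[Section 5.2]{KL}), so $8|G:G_0|\leqs D^{\e'}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fpr}]
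Part (ii) is contained in Proposition \ref{p:main}. For (i), take $\alpha$ from Lemma \ref{l:orbits} and put $\Omega=G/H$ and $D=|\Omega|$. Let $m\geqs1$ be minimal with $D^m>|G|^\alpha$, and choose $\omega=(\omega_1,\ldots,\omega_m)\in\Omega^m$ uniformly at random. Decomposing $\Omega^m$ into $G$-orbits and applying \eqref{e:addform}, we get
\[
\fpr(x,G/H)^m=\mathbb{E}\bigl[\fpr(x,G/G_\omega)\bigr]\leqs|x^G|^{\e_1}\,\mathbb{E}\bigl[|G:G_\omega|^{-s}\bigr].
\]

Let $J_i$ be the pointwise stabiliser of $\omega_1,\ldots,\omega_{i-1}$, so that $|G:G_\omega|=\prod_i|\omega_i^{J_i}|$. Each $J_i$ has at most $D^\e$ orbits on $\Omega$. This is clear for $J_1=G$. For $i\geqs2$ it follows from Lemma \ref{l:orbits}, since both $D$ and $|G:J_i|$ are at most $D^{m-1}\leqs|G|^\alpha$. So, conditional on $\omega_1,\ldots,\omega_{i-1}$, the expected value of $|\omega_i^{J_i}|^{-1}$ is at most $D^{\e-1}$. Since $s\leqs1$, Jensen's inequality bounds the conditional expectation of $|\omega_i^{J_i}|^{-s}$ by $D^{(\e-1)s}$. Hence
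\[
\mathbb{E}\bigl[|G:G_\omega|^{-s}\bigr]\leqs D^{(\e-1)sm}.
\]
Now take $\e_1=\alpha\e/2$, so that $|x^G|^{\e_1}=|G|^{\alpha\e s}\leqs D^{\e sm}$. We conclude that $\fpr(x,G/H)\leqs D^{-(1-2\e)s}$, which is (i).
\end{proof}

\section{Proof of Theorem \ref{t:reg}}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Choose $\e'>0$ such that $s=(\frac12-\e')(2+\e)-1$ is positive, and let $x\in G$ have prime order. For large $n$, Theorem \ref{t:fpr}(i) gives
\[
\prod_{j=1}^t\fpr(x,G/H_j)\leqs\Bigl(\prod_{j=1}^t|G:H_j|\Bigr)^{-\left(\frac12-\e'\right)\log|x^G|/\log|G|}\leqs|x^G|^{-1-s}.
\]
Thus $\widehat Q(G,\tau)\leqs\sum_i|x_i^G|^{-s}$. By Lemma \ref{l:zeta}, this is less than $1$ once $n$ is large enough in terms of $\e$ alone, so $\tau$ is regular. The bound on $b(G,H)$ is the case where every $H_j$ equals $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:three}]
Each $H_j$ is core-free, since $d(H_j)<n$. Applying Theorem \ref{t:fpr}(ii) with $\e/4$ in place of $\e$, we get $\fpr(x,G/H_j)\leqs|x^G|^{-1/3-\e/4}$ for all $x$ of prime order. So $\widehat Q(G,\tau)\leqs\sum_i|x_i^G|^{-3\e/4}$, and Lemma \ref{l:zeta} applies as before. The last assertion follows because a soluble subgroup has $d(H)\leqs2$.
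\end{proof}

In both cases $\widehat Q(G,\tau)$ tends to $0$. So randomly chosen conjugates have trivial intersection with probability tending to $1$ as $n\to\infty$.

\end{document}
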